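\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\TV}{TV}
\newcommand{\step}[1]{\par\vspace{4pt}\noindent\textbf{#1}}
\numberwithin{equation}{section}

\begin{document}

\title{The Local Limit of a Space-time Nonlocal Traffic Model:\\
A Short Proof from an Entropy Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax
\footnotetext{\emph{2020 Mathematics Subject Classification.} 35L65, 35R09, 35B25.}
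\footnotetext{\emph{Key words.} Nonlocal traffic model, singular limit, relaxation,
Kruzhkov entropy, doubling of variables.}}

\begin{abstract}
Du, Huang, Scott and Shen proved that their space-time nonlocal traffic model with
exponential kernel converges to the Lighthill--Whitham--Richards model as the kernel
concentrates. We give a short proof of this theorem. Splitting the difference between
the density and a constant along the two characteristic directions produces an exact
entropy identity of Kruzhkov type, and doubling of variables then gives the convergence.
No total variation bound, stability estimate, smooth approximation or compactness argument
is used. The proof allows vacuum and data of unbounded variation, places no condition on
the second derivative of the velocity, and yields the rate $\ep^{1/4}$ for BV data.
\end{abstract}

\section{Introduction}

\subsection{The model}

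The subject of this paper is the Cauchy problem
\begin{align}
 &\partial_t\rho+\partial_x(\rho\,v(q))=0
   \quad\text{in }\Pi\doteq(0,\infty)\times\R,
   \qquad \rho(t,x)=\rho_0(x)\quad\text{for }t\le0, \label{eq:model1}\\
 &q(t,x)=\int_0^\infty\rho(t-\gamma s,x+s)\,\ep^{-1}e^{-s/\ep}\,ds, \label{eq:model2}
\end{align}
introduced by Du, Huang, Scott and Shen \cite{DHSS}. The unknown $\rho\in[0,1]$ is a
density of cars. Drivers choose their speed $v(q)$ from an average $q$ of the density ahead.
The length scale of the average is $\ep>0$, and information from distance $s$ arrives
with delay $\gamma s$. Setting $\ep=0$ formally gives the
Lighthill--Whitham--Richards (LWR) model
\begin{equation}\label{eq:LWR}
 \partial_tu+\partial_xf(u)=0,\qquad u(0,\cdot)=\rho_0,\qquad f(r)\doteq rv(r).
\end{equation}

\subsection{Background and motivation}

For $\gamma=0$ the limit $\ep\to0$ has been studied by many methods. Bressan and Shen
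\cite{BS1,BS2} wrote the model as a relaxation system and bounded the total variation of
$\rho$. Later work uses the total variation of $q$ \cite{CCDKP,CCMS}, a Volterra equation
\cite{DH}, compensated compactness \cite{CDH}, or, for weak-$*$ convergence,
Hamilton--Jacobi equations \cite{KP26}.

For $\gamma>0$ the only proof we know is that of \cite[Theorem 1.4]{DHSS}. It constructs
Lipschitz solutions, bounds the total variation of their Riemann invariants, and transfers
the bound to weak solutions by an $\LL^1$ stability estimate. A limit is then extracted by
compactness and identified through the theorem that, for a strictly concave flux, a single
strictly convex entropy selects the entropy solution.

We replace this chain by one identity, valid for every weak solution, followed by a direct
comparison with the solution of \eqref{eq:LWR}. The closest earlier computation is that of
Coclite, De Nitti and Huang \cite[Section 3]{CDH}. For $\gamma=0$ they obtain, for each
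convex entropy, a balance law whose production term has a sign and controls $\rho-q$;
they conclude by compensated compactness. Adding Kruzhkov entropies of diagonal variables
is a standard device for semilinear relaxation systems \cite{Nat,KT}, and the extension of
equilibrium entropies to relaxation systems goes back to \cite{CLL}. Our final comparison
is Kuznetsov's argument \cite{Kuz} (see also \cite{BP}), which was applied to nonlocal
traffic models in \cite{CCMS,CKR}. The function $g$ below, the quantity
$\rho(1+\gamma v(q))$ and the slanted time $t+\gamma x$ already appear in \cite{DHSS}.
The contribution here is the splitting \eqref{eq:split} for the quasilinear system with
$\gamma>0$, and the observation that it suffices for the whole theorem.

\subsection{Assumptions on the model}

Throughout the paper we write
\[
 a(r)\doteq1+\gamma v(r),\qquad g(r)\doteq r\,a(r)=r+\gamma f(r).
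\]

\step{Assumption 1.} \emph{$v\in\CC^1([0,1])$, $v'<0$ on $[0,1]$, and $v(1)=0$.}

\step{Assumption 2.} \emph{$\gamma>0$, and the sub-characteristic condition
$f'>-\gamma^{-1}$ holds on $[0,1]$.}

\vspace{4pt}
Thus $a\ge1$, $g'>0$, $g(0)=0$ and $g(1)=1$.
For bounded functions, the phrase ``$\partial_tU+\partial_xW=S$ with datum $U_0$'' means that
\begin{equation}\label{eq:weak}
 \iint_\Pi\big(U\partial_t\varphi+W\partial_x\varphi+S\varphi\big)\,dxdt
 +\int_\R U_0(x)\varphi(0,x)\,dx=0
\end{equation}
for all $\varphi\in\CC^1_{\mathrm c}(\overline\Pi)$, or equivalently for all compactly
supported Lipschitz $\varphi$. A \emph{weak solution} of
\eqref{eq:model1}--\eqref{eq:model2} is a function $\rho$ with values in $[0,1]$, equal to
$\rho_0$ for $t\le0$, that satisfies the conservation law with datum $\rho_0$.
We always take Borel representatives.

On a line $t+\gamma x=\text{const}$, formula \eqref{eq:model2} is a convolution with an
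exponential. Hence $q$ is Lipschitz along these lines, uniformly with respect to the line, and
\begin{equation}\label{eq:relax}
 \partial_-q=\frac{\rho-q}{\gamma\ep},\qquad
 q(0,x)=q_0(x)\doteq\int_0^\infty\rho_0(x+\ep s)e^{-s}\,ds,
\end{equation}
where $\partial_-\doteq\partial_t-\gamma^{-1}\partial_x$ is the derivative along the lines.
Conversely, \eqref{eq:relax} implies \eqref{eq:model2} for $t>0$. This is the relaxation
representation of \cite{DHSS}.

The only result on conservation laws that we quote is Kruzhkov's theorem
(\cite{Kru}, \cite[Chapter 6]{Daf}). Put $Q(r,k)\doteq\sgn(r-k)(f(r)-f(k))$, with $\sgn0=0$.
For measurable $\rho_0:\R\to[0,1]$ there is a unique
$u\in\CC([0,\infty);\LL^1_{\mathrm{loc}}(\R))$ with values in $[0,1]$ and
$u(0,\cdot)=\rho_0$ such that
\begin{equation}\label{eq:kruzhkov}
 \iint_\Pi\big(|u-k|\partial_t\varphi+Q(u,k)\partial_x\varphi\big)\,dxdt\ge0
 \qquad\text{for }k\in[0,1],\quad 0\le\varphi\in\CC^1_{\mathrm c}(\Pi).
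\end{equation}
It is called the entropy solution of \eqref{eq:LWR}. For $t,h_1,h_2\ge0$ it satisfies
\begin{equation}\label{eq:uBV}
 \norm{u(t+h_1,\cdot+h_2)-u(t,\cdot)}_{\LL^1(\R)}
 \le\big(\norm{f'}_\infty h_1+h_2\big)\TV(\rho_0)
\end{equation}
whenever $\TV(\rho_0)<\infty$.

\subsection{Main results}

So that no result of \cite{DHSS} has to be assumed, we first show that the solutions in
question exist and are unique.

\begin{theorem}\label{thm:wp}
Let Assumptions 1 and 2 hold, let $\ep>0$, and let $\rho_0:\R\to[0,1]$ be measurable.
Then \eqref{eq:model1}--\eqref{eq:model2} has at most one weak solution. It has one if
\begin{equation}\label{eq:compat}
 \rho_0\,a(q_0)\le1\quad\text{a.e. on }\R.
\end{equation}
\end{theorem}

Condition \eqref{eq:compat} is the one imposed in \cite{DHSS}. It holds for every $\ep$
if, for instance, $\rho_0\le1/a(0)$. The main result is the local limit.

\begin{theorem}\label{thm:limit}
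Let Assumptions 1 and 2 hold, let $\rho_0:\R\to[0,1]$ be measurable, and let $u$ be the
entropy solution of \eqref{eq:LWR}. Let $\rho^\ep$ be weak solutions of
\eqref{eq:model1}--\eqref{eq:model2}, for $\ep$ in a subset of $(0,1]$ accumulating at $0$.
Then
\[
 \rho^\ep\to u\quad\text{in }\LL^1_{\mathrm{loc}}([0,\infty)\times\R)
 \quad\text{as }\ep\to0.
\]
If $\TV(\rho_0)<\infty$, then for every bounded measurable $K\subset\Pi$,
\begin{equation}\label{eq:rate}
 \norm{\rho^\ep-u}_{\LL^1(K)}\le C(\gamma,v,K)\,\big(1+\TV(\rho_0)\big)\,\ep^{1/4}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.4]{DHSS}. There, $\rho_0$ satisfies \eqref{eq:compat}, has
finite total variation and is bounded away from zero. The velocity $v\in\CC^2([0,1])$ is
strictly decreasing with $v(1)=0$, and the hypotheses include
\begin{equation}\label{eq:old}
 3\gamma\big(v(0)+\norm{v'}_\infty\big)\le1,\qquad
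 \big(1-2\gamma\norm{v'}_\infty\big)\min_{[0,1]}|v'|\ge a(0)\norm{v''}_\infty.
\end{equation}
The first inequality gives $g'\ge2/3$, and so Assumption 2. If $v'$ vanished at a point,
the second would force $v''\equiv0$ and make $v$ constant. So Assumption 1 holds as well.

\subsection{Organization of the paper}

Section~\ref{sec:wp} proves Theorem~\ref{thm:wp}. It is not used afterwards, and a reader
who grants the existence of solutions may skip it. The complete proof of
Theorem~\ref{thm:limit} consists of Section~\ref{sec:entropy}, which derives the entropy
identity, and Section~\ref{sec:limit}, which compares $\rho^\ep$ with $u$.
Section~\ref{sec:final} comments on the scope of the method.

\section{Existence and uniqueness of weak solutions}\label{sec:wp}

We use a fixed point argument for the nonlocal term, in the spirit of \cite{KP17}, and we
work with primitives, as \cite{KP26} does for the singular limit.

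\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Extend $v$ continuously to $\R$ by constants, and extend $a$ and $g$ by their formulas.
Then $g$ is Lipschitz, and $G(r)\doteq\int_0^ra(s)\,ds$ has a $1$-Lipschitz inverse.
In this proof $C$ depends on $\gamma$, $v$ and $\ep$.

\step{Step 1 (Reformulation).}
Consider the system
\begin{equation}\label{eq:NM}
 \partial_tN+v(q)\partial_xN=0,\qquad \partial_-M=-\gamma^{-1}g(q),\qquad
 q=G^{-1}\Big(\frac{M-N}{\ep}\Big),
\end{equation}
with the Lipschitz data $N_0(x)=\int_0^x\rho_0$ and $M_0=N_0+\ep G(q_0)$.
If the first and third equations hold and $\rho=\partial_xN$, then
$\partial_-N=-\gamma^{-1}\rho\,a(q)$, and therefore
\[
 \partial_-M+\gamma^{-1}g(q)=\ep\,a(q)\Big(\partial_-q-\frac{\rho-q}{\gamma\ep}\Big).
\]
So the second equation is equivalent to \eqref{eq:relax}. In particular, a Lipschitz
solution of \eqref{eq:NM} with $0\le\partial_xN\le1$ gives a weak solution
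$\rho=\partial_xN$.

Conversely, a weak solution has a Lipschitz potential $N$ with $\partial_xN=\rho$,
$\partial_tN=-\rho v(q)$ and $N(0,\cdot)=N_0$. Set $M\doteq N+\ep G(q)$. Along almost every
line $t+\gamma x=\text{const}$, the function $M$ solves the ordinary differential equation
in \eqref{eq:NM}, whose right side is Lipschitz in $(M,N)$. We compare two such lines, using
$|\partial_xN|\le1$ and Gr\"onwall's inequality. This shows that $M$ has a Lipschitz
representative on bounded time intervals, with
\begin{equation}\label{eq:LipM}
 \Lip M(t,\cdot)\le(1+\Lip M_0)\,e^{Ct}.
\end{equation}

\step{Step 2 (Contraction).}
This step uses only that $\Lip N_0\le1$, that $M_0$ is Lipschitz and that $M_0-N_0$ is
bounded. Fix $\Lambda\ge\ep^{-1}(\Lip M_0+2)$. Let $\mathcal D$ be the set of bounded
continuous functions on $[0,T]\times\R$ that are $\Lambda$-Lipschitz in $x$. It is complete
for the supremum norm. For $q\in\mathcal D$, the first two equations of \eqref{eq:NM} are
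linear, and their unique Lipschitz solutions are
\[
 N(t,x)=N_0(\xi_q(t,x)),\qquad
 M(t,x)=M_0\Big(x+\frac t\gamma\Big)
  -\frac1\gamma\int_0^tg\Big(q\Big(s,x+\frac{t-s}\gamma\Big)\Big)ds.
\]
Here $\xi_q(t,x)$ is the initial point of the integral curve of $v(q)$ through $(t,x)$.
The function $\Gamma[q]\doteq G^{-1}((M-N)/\ep)$ is bounded and continuous.
Gr\"onwall's inequality for the integral curves gives
\begin{align*}
 \Lip\Gamma[q](t,\cdot)&\le\ep^{-1}\big(\Lip M_0+C\Lambda T+e^{C\Lambda T}\big),\\
 \norm{\Gamma[q_1]-\Gamma[q_2]}_\infty&\le CTe^{C\Lambda T}\norm{q_1-q_2}_\infty.
\end{align*}
Thus $\Gamma$ is a contraction of $\mathcal D$ for some $T=T(\Lambda,\gamma,v,\ep)>0$, and
\eqref{eq:NM} has a Lipschitz solution on $[0,T]$. By Step 1, any two weak solutions give
fixed points of $\Gamma$ once $\Lambda$ is large, so they agree for a short time. By
\eqref{eq:LipM}, one value of $\Lambda$ serves on any bounded time interval, and uniqueness
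follows by iteration.

\step{Step 3 (Bounds and continuation).}
Take a Lipschitz solution of \eqref{eq:NM} on any interval $[0,T]$. Since $N_0$ and
$\xi_q(t,\cdot)$ are nondecreasing, $\rho=\partial_xN\ge0$. By \eqref{eq:relax} and the
identity $v/a=\gamma^{-1}(1-1/a)$, the function $\alpha\doteq\rho-1/a(q)$ satisfies
\[
 \partial_t\alpha+\partial_x(v(q)\alpha)=-\partial_-\frac1{a(q)}
 =\frac{v'(q)(\rho-q)}{\ep\,a(q)^2}.
\]
(The corners of the extended $v$ do not matter, since $\rho=q$ a.e.\ on each level set of
$q$.) The right side is nonpositive where $\alpha>0$. Indeed, either $q>1$ and $v'(q)=0$,
or $g(q)\le1$ and $q\le1/a(q)<\rho$. Along almost every integral curve of the Lipschitz
field $v(q)$, the product of $\alpha$ with the Jacobian of the flow is therefore
nonincreasing whenever it is positive. It starts nonpositive by \eqref{eq:compat}.
Hence $\alpha\le0$ and $0\le\rho\le1$.

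It follows that $\Lip N(t,\cdot)\le1$ and \eqref{eq:LipM} hold as long as the solution
exists. Step 2 can then be restarted with time steps that are bounded below on bounded
intervals, so the solution is global.
\end{proof}

\section{Entropy identity and distance to equilibrium}\label{sec:entropy}

From now on $\rho=\rho^\ep$ is any weak solution and $q$ is given by \eqref{eq:model2}.

\subsection{A chain rule}

We need the rule for taking absolute values in a linear continuity equation. It is the
elementary Lipschitz case of the renormalization property \cite{DL}, in slanted coordinates.

\begin{lemma}\label{lem:chain}
Let $\alpha$, $S$ and $\alpha_0$ be bounded, and let
$\partial_t\alpha+\partial_x(v(q)\alpha)=S$ with datum $\alpha_0$. Then
$\partial_t|\alpha|+\partial_x(v(q)|\alpha|)=\sgn(\alpha)S$ with datum $|\alpha_0|$.
\end{lemma}

\begin{proof}
In the coordinates $(\tau,x)$ with $\tau=t+\gamma x$, the operator
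$\partial_t+v(q)\partial_x$ becomes $a(q)(\partial_\tau+V\partial_x)$, where
$V\doteq v(q)/a(q)$. The function $V$ is Lipschitz in $x$, uniformly in $\tau$, and
$0\le\gamma V\le\lambda\doteq1-1/a(0)<1$. Let $X(\tau,\xi)$ solve
$\partial_\tau X=V(\tau,X)$ with $X(\gamma\xi,\xi)=\xi$.

Along an integral curve, $t=\tau-\gamma X$ grows at a rate of at least $1-\lambda$, so the
curve meets $\{t=0\}$ exactly once. At $\tau=\gamma\xi'$, the curves with labels $\xi<\xi'$
are at a distance between $(1-\lambda)(\xi'-\xi)$ and $\xi'-\xi$. By Gr\"onwall's
inequality, $(\tau,\xi)$ with $\tau\ge\gamma\xi$ are thus locally bi-Lipschitz coordinates
on $\overline\Pi$, with Jacobian $J=\partial_\xi X>0$. In these coordinates
\eqref{eq:weak} reads
\[
 \int_\R\Big[\int_{\gamma\xi}^\infty\big(A\,\partial_\tau\varphi+JS\varphi\big)\,d\tau
 +\alpha_0(\xi)\varphi(\gamma\xi,\xi)\Big]d\xi=0,\qquad A\doteq J\,a(q)\,\alpha.
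\]
This says exactly that, for a.e.\ $\xi$, the function $A(\cdot,\xi)$ is locally Lipschitz
with derivative $JS$ and initial value $\alpha_0(\xi)$. Then $|A|=J\,a(q)|\alpha|$ has
derivative $J\sgn(\alpha)S$ and initial value $|\alpha_0(\xi)|$. Changing variables back
proves the claim.
\end{proof}

\subsection{The entropy identity}

Fix $k\in[0,1]$. We decompose the vector $(\rho-k,\ \rho v(q)-f(k))$ along the
characteristic directions $(1,v(q))$ and $(1,-\gamma^{-1})$. With
\[
 \kappa\doteq\frac{g(k)}{a(q)},
\]
the relation $\kappa(1+\gamma v(q))=k+\gamma f(k)$ gives
\begin{equation}\label{eq:split}
 \rho-k=(\rho-\kappa)+(\kappa-k),\qquad
 \rho v(q)-f(k)=v(q)(\rho-\kappa)-\gamma^{-1}(\kappa-k).
\end{equation}
The point is that $\kappa$ \emph{lies between $k$ and $q$}. Indeed,
\begin{equation}\label{eq:between}
 \kappa-k=\gamma k\,\frac{v(k)-v(q)}{a(q)},\qquad q-\kappa=\frac{g(q)-g(k)}{a(q)},
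\end{equation}
and for $k>0$ both quantities have the sign of $q-k$, by Assumptions 1 and 2.
Taking the absolute value of each component in \eqref{eq:split}, we define
\[
 E_k(\rho,q)\doteq|\rho-\kappa|+|\kappa-k|,\qquad
 F_k(\rho,q)\doteq v(q)|\rho-\kappa|-\gamma^{-1}|\kappa-k|.
\]

\begin{proposition}\label{prop:entropy}
For every $k\in[0,1]$ we have $\partial_tE_k+\partial_xF_k=-D_k$ with datum
$E_k(\rho_0,q_0)$, where
\[
 D_k\doteq\frac{g(k)\,|v'(q)|}{\ep\,a(q)^2}\,
 \big(\sgn(\rho-\kappa)-\sgn(q-\kappa)\big)(\rho-q)\ \ge0.
\]
\end{proposition}

\begin{proof}
For $k=0$ this is \eqref{eq:model1}, so let $k>0$. By \eqref{eq:relax},
\[
 \partial_-(\kappa-k)=S\doteq\frac{g(k)\,|v'(q)|}{\ep\,a(q)^2}\,(\rho-q).
\]
Subtracting this from \eqref{eq:model1} and using \eqref{eq:split}, we get
\[
 \partial_t(\rho-\kappa)+\partial_x\big(v(q)(\rho-\kappa)\big)=-S.
\]
Both equations hold in the sense of \eqref{eq:weak}, with the data determined by
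$(\rho_0,q_0)$. Apply the ordinary chain rule along the lines $t+\gamma x=\text{const}$ to
the first, and Lemma~\ref{lem:chain} to the second:
\[
 \partial_-|\kappa-k|=\sgn(\kappa-k)S,\qquad
 \partial_t|\rho-\kappa|+\partial_x\big(v(q)|\rho-\kappa|\big)=-\sgn(\rho-\kappa)S.
\]
Now add these, and use $\sgn(\kappa-k)=\sgn(q-\kappa)$. Finally, $D_k\ge0$ because $\sgn$
is nondecreasing.
\end{proof}

\subsection{Distance to equilibrium}

The dissipation $D_k$ forces $\rho$ and $q$ together.

\begin{proposition}\label{prop:gap}
For every bounded measurable $K\subset\Pi$,
\[
 \iint_K(\rho-q)^2\,dxdt\le C(\gamma,v,K)\,\ep.
\]
\end{proposition}

\begin{proof}
Both $k$ and $\kappa$ lie in $[0,g(k)]$. Hence $|E_k-\rho|+|F_k-\rho v(q)|\le Cg(k)$, and
likewise at $t=0$. Subtract \eqref{eq:model1} from the entropy identity, and test with a
fixed $\varphi\ge0$ equal to $1$ on $K$. This gives
\begin{equation}\label{eq:diss}
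 \iint_KD_k\,dxdt\le Cg(k).
\end{equation}
At a point where $\rho\ne q$, consider $k=q+\theta(\rho-q)$ with
$0<\theta<1/\norm{g'}_\infty$. These values fill an interval of length
$|\rho-q|/\norm{g'}_\infty$, contained in $(0,1)$ because $\norm{g'}_\infty\ge1$.
By \eqref{eq:between}, $\kappa-q$ has the sign of $\rho-q$ and a smaller modulus. So
$\kappa$ lies strictly between $q$ and $\rho$, and
$D_k\ge2g(k)\min|v'|\,|\rho-q|/(\ep\,a(0)^2)$. Therefore
\[
 \int_0^1\frac{D_k}{g(k)}\,dk\ \ge\
 \frac{2\min|v'|}{a(0)^2\norm{g'}_\infty}\cdot\frac{(\rho-q)^2}{\ep}.
\]
Integrate over $K$ and apply \eqref{eq:diss}.
\end{proof}

\section{Convergence to the entropy solution}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix $R>0$ and set
\[
 L\doteq1+\norm{f'}_\infty,\qquad \psi(t,x)\doteq\max\{R-Lt-|x|,\,0\},\qquad
 K\doteq\Pi\cap\{\psi>0\}.
\]
Every bounded subset of $\Pi$ lies in such a triangle, so it suffices to estimate $\rho-u$
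on $K$. Below, $C$ depends only on $\gamma$, $v$ and $R$.

\step{Step 1 (Approximate Kruzhkov inequalities).}
Since $\kappa$ lies between $k$ and $q$, \eqref{eq:split} gives $E_k(q,q)=|q-k|$ and
$F_k(q,q)=Q(q,k)$. Moreover, $E_k$ and $F_k$ are Lipschitz in $\rho$, with constants $1$
and $v(0)$. In particular $E_k(\rho_0,q_0)\le|\rho_0-k|+2|\rho_0-q_0|$. Hence
Proposition~\ref{prop:entropy} implies, for every $k\in[0,1]$ and every compactly supported
Lipschitz $\varphi\ge0$,
\begin{multline}\label{eq:approx}
 -\iint_\Pi\big(|q-k|\partial_t\varphi+Q(q,k)\partial_x\varphi\big)\,dxdt\\
 \le\int_\R\big(|\rho_0-k|+2|\rho_0-q_0|\big)\varphi(0,x)\,dx
 +C\iint_\Pi|\rho-q|\,|\nabla\varphi|\,dxdt.
\end{multline}

\step{Step 2 (Doubling of variables).}
For $0<\delta\le1$ choose $0\le\omega\in\CC^\infty_{\mathrm c}((0,\delta)^2)$ with
$\int\omega=1$ and $\int|\nabla\omega|\le C/\delta$. Write $p=(t,x)$. For $p'\in\Pi$, apply
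\eqref{eq:approx} with
\[
 k=u(p'),\qquad\varphi(p)=\psi(p)\,\omega(p'-p),
\]
and integrate in $p'$. On the left side, the terms in which $\omega$ is differentiated
add up to
\[
 \int_\Pi\psi(p)\int_\Pi\Big(|q(p)-u(p')|\,(\partial_t\omega)(p'-p)
 +Q(q(p),u(p'))\,(\partial_x\omega)(p'-p)\Big)\,dp'\,dp.
\]
This is nonnegative by \eqref{eq:kruzhkov} with the constant $q(p)$, because $Q$ is
symmetric and $\omega(\cdot-p)\in\CC^1_{\mathrm c}(\Pi)$. We drop it. For the terms in which
$\psi$ is differentiated, $|Q(q,k)|\le(L-1)|q-k|$ gives
\[
 -|q-k|\,\partial_t\psi-Q(q,k)\,\partial_x\psi\ \ge\ |q-k|\quad\text{a.e. on }K,
\]
while $\nabla\psi=0$ a.e.\ outside $K$. Writing $h=(h_1,h_2)=p'-p$, we obtain
\begin{multline}\label{eq:doubled}
 \int\omega(h)\norm{q-u(\cdot+h)}_{\LL^1(K)}dh
 \le R\int\omega(h)\norm{\rho_0-u(h_1,\cdot+h_2)}_{\LL^1(-R,R)}dh\\
 +2R\norm{\rho_0-q_0}_{\LL^1(-R,R)}+\frac C\delta\norm{\rho-q}_{\LL^1(K)}.
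\end{multline}

\step{Step 3 (Conclusion).}
Define
\[
 \mu(\delta)\doteq\sup_{h\in(0,\delta)^2}\Big(\norm{u(\cdot+h)-u}_{\LL^1(K)}
 +\norm{u(h_1,\cdot+h_2)-\rho_0}_{\LL^1(-R,R)}\Big).
\]
This quantity does not depend on $\ep$, and it tends to $0$ with $\delta$ because
$u\in\CC([0,\infty);\LL^1_{\mathrm{loc}}(\R))$. By Proposition~\ref{prop:gap} and the
Cauchy--Schwarz inequality, $\norm{\rho-q}_{\LL^1(K)}\le C\sqrt\ep$. With
$\delta=\ep^{1/4}$, \eqref{eq:doubled} and the triangle inequality give
\[
 \norm{\rho-u}_{\LL^1(K)}\le C\Big(\mu(\ep^{1/4})+\ep^{1/4}
 +\int_0^\infty\norm{\rho_0(\cdot+\ep s)-\rho_0}_{\LL^1(-R,R)}\,e^{-s}\,ds\Big).
\]
The right side tends to $0$ as $\ep\to0$, the last term by dominated convergence.
If $\TV(\rho_0)<\infty$, the last term is at most $\ep\TV(\rho_0)$, and
$\mu(\delta)\le C\delta\TV(\rho_0)$ by \eqref{eq:uBV}. This proves \eqref{eq:rate}.
\end{proof}

\begin{remark}
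The total variation bound of \cite{DHSS} requires the relaxation source to be monotone in
each Riemann invariant, which is the origin of the condition on $v''$ in \eqref{eq:old}.
It also involves $\ln\rho$, which excludes vacuum. Proposition~\ref{prop:entropy} compares a
solution only with constant equilibria, and for this the sign of the source is enough. The
continuity of translations needed in Step 3 is supplied by $u$ alone.
\end{remark}

\section{Concluding remarks}\label{sec:final}

The local limit of \eqref{eq:model1}--\eqref{eq:model2} rests on one algebraic fact: under
the sub-characteristic condition, $g(k)/a(q)$ lies between $k$ and $q$. This fact gives all
the Kruzhkov inequalities up to an error of size $|\rho-q|$, together with the dissipation
that makes the error small. Since all these inequalities are available, the flux need not
be concave.

The argument bypasses the uniform BV bound and the $\LL^1$ stability estimate of
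\cite{DHSS}, and does not reprove them. We do not claim that the exponent $1/4$ is optimal;
for $\gamma=0$ and BV data, the exponent $1/2$ is known for $q$ \cite{CCMS}. As in
\cite{DHSS}, the limit is established only for the exponential kernel, which enters through
\eqref{eq:relax}. Other kernels with $\gamma>0$ would need a substitute for that equation.

\end{document}
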